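\documentclass[journal, 12pt, onecolumn, draftclsnofoot]{IEEEtran}
\usepackage{amssymb,mathtools,amsthm,cite,url}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}

\DeclareMathOperator{\tr}{tr}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Et}{\mathbb{E}_{\theta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
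\title{\Large The Asymptotic Capacity of Quantum $X$-Secure $T$-Private\\ Information Retrieval From MDS Coded Storage\\ With Unresponsive and Byzantine Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic capacity of Q-E-B-MDS-X-TPIR is determined for all parameters. In this problem a user retrieves one of $K$ messages, $T$-privately, from $N$ entangled servers that hold $X$-secure, $K_c$-MDS coded storage, while up to $E$ servers are unresponsive and up to $B$ are Byzantine. With $V=K_c+X+T-1$, the capacity converges as $K\to\infty$ to the positive part of $\min\{2(N-D-V),\,N-D-\min(V,D)\}/N$. For zero error $D=E+2B$, which proves that the rates of Lu and Jafar are asymptotically optimal in all three of their regimes. For vanishing error a new protocol achieves the higher rate given by $D=E+B$, and this is also optimal, provided that $N-E-2B\ge X+K_c$; otherwise reliable retrieval is impossible. The converse allows nonlinear storage codes that mix different messages, arbitrary quantum encoders, and unlimited entanglement among the servers. Its classical specialization proves the conjectures of Freij-Hollanti et al., Tajeddine et al., and Jia and Jafar on the asymptotic capacity of PIR from coded and colluding servers.
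\end{abstract}

\begin{IEEEkeywords}
Capacity, coded storage, PIR, QMAC, security.
\end{IEEEkeywords}

\section{Introduction}
Entanglement among servers can double the rate of private information retrieval (PIR) \cite{SongHayashi,Allaix}. How much of this gain survives when the storage is coded and secure, and some servers fail or lie? The setting that combines these requirements is Q-E-B-MDS-X-TPIR, introduced by Lu and Jafar \cite{LuJafar}. There are $K$ classical messages and $N$ servers. Each server stores a fraction $1/K_c$ of the data, any $X+K_c$ servers can recover the data, and any $X$ servers learn nothing about it. A user sends classical queries that hide the desired index from any $T$ servers, and receives quantum systems as answers. Up to $E$ answers are missing and up to $B$ are corrupted. The rate is the number of desired bits per downloaded qubit.

Lu and Jafar combined cross subspace alignment with CSS codes to obtain a zero-error protocol whose rate does not depend on $K$. They left its optimality open. The corresponding classical question has also remained open. There the rate $1-(K_c+X+T-1)/N$ is conjectured to be optimal as $K\to\infty$ when $E=B=0$ \cite{JiaJafar}, and no general converse was known even for $X=0$ \cite{FGHK,Holzbaur,SunZhang}. This work answers both questions. It also shows that the rate of \cite{LuJafar} can be exceeded once an arbitrarily small probability of error is allowed, and finds the optimal rate in that case.

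\subsection{Challenges and Contributions}
In the known schemes, interference occupies $V=K_c+X+T-1$ dimensions. We prove that this is unavoidable: for a typical desired index, the answers of any $V$ servers reveal almost nothing about the desired message. There are three challenges.
\begin{enumerate}
\item Privacy constrains only $T$ queries at a time, whereas $V$ answers must be controlled. We condition on the storage of $X+K_c-1$ of the $V$ servers, which leaves $T$ of them, and do so in $K_c$ different ways. If the messages are coded separately, the $K_c$ resulting bounds simply add up.
\item The model of \cite{LuJafar} also permits joint, nonlinear coding of the messages. The conditional bounds then no longer add up, and one cannot condition on a quantum answer as one would on a classical one. We handle this with auxiliary quantum systems that are prepared from classical variables only (Lemma \ref{lem:main}).
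\item To exceed the zero-error rate, the user must identify the correct message in a list of candidates. No single hash key is safe for this purpose, because a Byzantine server may hold it. We give a separate key to every possible set of reliable servers (Protocol \ref{proto}).
\end{enumerate}

\subsection{Comparison to related works}
The closest work is \cite{LuJafar}, whose protocol supplies the zero-error achievability here and is the building block of our vanishing-error protocol. See \cite{Nomeir} for achievable rates when $K_c=1$. For $X=E=B=0$, asymptotically tight quantum converses are known for replicated storage \cite{SongHayashi} and for separately coded storage with $T=1$ \cite{Allaix}. When $K_c,T\ge2$, the converse of \cite{Allaix} applies to protocols induced by restricted classes of classical schemes. Yao and Jafar \cite{YaoJafar} obtained a capacity expression of the same form as ours for summation over a quantum erasure multiple access channel. Our use of weak monotonicity follows theirs.

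Classical converses are known for $K_c=1$ \cite{JiaSunJafar,BanawanByz}, and for separately coded storage with $X=0$ when either $T=1$ or the scheme is linear with full support-rank \cite{BanawanCoded,Holzbaur,SunZhang}. The finite-$K$ conjecture of \cite{FGHK} is false \cite{SunJafar,Disguise}, and joint coding can beat separate coding at finite $K$ \cite{SunTian,Xu}. Our results show that these gains disappear as $K\to\infty$ with the other parameters fixed.

Several tools are borrowed. Conditioning on the storage of some servers is standard in PIR converses, e.g., \cite{JiaSunJafar}. The proof of Lemma \ref{lem:main} adapts the copy construction of Zhang and Yeung \cite{ZhangYeung} and the entropy increment argument for regularity lemmas \cite{Tao}. Trading $B$ errors for $2B$ erasures is the usual Singleton argument \cite{BanawanByz,KnillLaflamme}. Hashing has been used to halve the cost of adversarial errors in classical codes \cite{Langberg}, in quantum codes \cite{BGG}, and in classical symmetric PIR with replicated storage and limited adversaries \cite{WangSunSkoglund}.

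\subsection{Organization}
Sections \ref{sec:pre} and \ref{sec:problem} give the notation and the model. The results are stated in Section \ref{sec:main}. Section \ref{sec:leak} bounds what $V$ answers reveal, and Section \ref{sec:converse} derives the converses. The vanishing-error protocol is in Section \ref{sec:protocol}. Section \ref{sec:conclusion} concludes, and the Appendix proves two lemmas.

\section{Preliminaries}\label{sec:pre}
\subsection{Miscellaneous}
We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$ and $S_{\cS}=(S_n)_{n\in\cS}$. The tuples $S_{<j}$, $S_{>j}$ and $S_{-j}$ consist of the coordinates before $j$, after $j$, and other than $j$. The uniform average over $\theta\in[K]$ is $\Et$, so the index $\theta$ is fixed inside every entropy. Random variables take finitely many values, and quantum systems are finite dimensional.

\subsection{Quantum Information}
Entropies are von Neumann entropies. We use the chain rule, data processing, nonnegativity of conditional mutual information, Fano's inequality, and the following standard facts \cite{Wilde}. For any systems $F,G,J$,
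\begin{align}
H(F\mid G)\le\log\dim F,\qquad I(F;G\mid J)&\le2\log\dim F,\label{eq:dim}\\
H(F\mid G)+H(F\mid J)&\ge0.\label{eq:wm}
\end{align}
Inequality \eqref{eq:wm} is weak monotonicity. If $W$ is classical, then $H(W\mid F)\ge0$ and $I(W;F)\le\log\dim F$.

\begin{definition}\label{def:obs}
Observation: Fix a classical random variable $S$. An \emph{observation} of $S$ is a system $F$ with a state $\rho_{F|s}$ for each value $s$. Its \emph{size} is $\|F\|\triangleq I(S;F)$. When several observations appear together, their joint state given $S=s$ is the tensor product of their states. Functions of $S$ are observations, and so are tuples of observations.
\end{definition}
For observations $F,G,J$ and a function $U$ of $S$,
\begin{align}
I(F;G\mid J)&\le\|G\|,\label{eq:size}\\
I(S;F,G\mid U)&\le I(S;F\mid U)+I(S;G\mid U).\label{eq:sub}
\end{align}
Indeed, $I(F;G\mid J)\le I(F,J;G)\le I(S;G)$ because $(F,J)$ is prepared from $S$. Inequality \eqref{eq:sub} follows from subadditivity and $H(F,G\mid S)=H(F\mid S)+H(G\mid S)$. In particular, $\|(F,G)\|\le\|F\|+\|G\|$.

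\section{Problem Statement}\label{sec:problem}
We assume $K_c,T\ge1$, $N\ge X+K_c$ and $N>E+2B$. The messages $W_1,\dots,W_K$ are independent and uniform over $[\mathsf M]$, with $L\triangleq\log_2\mathsf M\ge1$. The messages, the storage randomness $Z$ and the user's randomness $Z'$ are independent.

\subsection{Quantum Setting}
\noindent\textbf{Storage:} The shares $S_1,\dots,S_N$ are arbitrary functions of $(W_{[K]},Z)$ such that
\begin{align}
H(W_{[K]}\mid S_{\cS})&=0, && |\cS|=X+K_c,\label{eq:mds}\\
H(S_n)&=KL/K_c, && n\in[N],\label{eq:sharesize}\\
I(W_{[K]};S_{\cX})&=0, && |\cX|\le X.\label{eq:secure}
\end{align}
The storage is \emph{separately coded} if $S_n=(S_{n,1},\dots,S_{n,K})$, the tuples $(W_k,S_{1,k},\dots,S_{N,k})$ are independent over $k$, and each tuple satisfies \eqref{eq:mds}--\eqref{eq:secure} with $K=1$.

\noindent\textbf{Queries:} The queries $Q_1^{[\theta]},\dots,Q_N^{[\theta]}$ are functions of $(\theta,Z')$. For $|\cT|\le T$, the distribution of $Q_{\cT}^{[\theta]}$ does not depend on $\theta$.

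\noindent\textbf{Answers:} Systems $\cP_1,\dots,\cP_N$ are given to the servers in a fixed joint state, independent of $(W_{[K]},Z,Z')$. A reliable server $n$ applies a quantum channel from $\cP_n$ to its answer $\cA_n$, chosen according to $(S_n,Q_n^{[\theta]})$. The unresponsive servers $\cE$ and the Byzantine servers $\cB$, with $|\cE|\le E$ and $|\cB|\le B$, jointly apply an arbitrary channel from $\cP_{\cE\cup\cB}$ to $\cA_{\cE\cup\cB}$. This channel may depend on $(\theta,W_{[K]},Z,Z')$. It has no access to the quantum systems of the reliable servers.

\noindent\textbf{Decoding:} The user measures $\cA_{[N]\setminus\cE}$ with a POVM determined by $(\theta,Z',\cE)$ and obtains $\hat W$. The error probability $P_e$ is the supremum of $\Pr(\hat W\ne W_\theta)$ over $\theta$, $\cE$, $\cB$ and the adversary's channels. With $\delta_n=\log_2\dim\cA_n$ and $\delta_{\cS}=\sum_{n\in\cS}\delta_n$, the download is $\Delta=\delta_{[N]}$ and the rate is $R=L/\Delta$.

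The zero-error capacity $C_0(K)$ is the supremum of the rates of schemes with $P_e=0$. The vanishing-error capacity $C_{\rm v}(K)$ is the supremum of those $R$ such that, for every $\epsilon>0$, some scheme has rate at least $R$ and $P_e\le\epsilon$. An empty supremum is $0$.

\begin{remark}
In \cite{LuJafar} all $\cP_n$ and $\cA_n$ have one common dimension. Our converses do not need this restriction, and the achievable schemes satisfy it. At zero error it makes no difference whether the adversary's channel depends on the data, because decoding must succeed for every channel and every realization.
\end{remark}

\subsection{Classical Setting}
Here no systems are shared, and a reliable answer $A_n$ is a function of $(S_n,Q_n^{[\theta]})$. We charge only $\delta_n=H(A_n\mid Q_n^{[\theta]})$ for it, which does not depend on $\theta$ by privacy. A converse for this cost also holds when the download is measured by entropy or by alphabet size.

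\section{Main Results}\label{sec:main}
For $0\le D<N$, define
\begin{align}
V\triangleq K_c+X+T-1,\qquad
R^\star(D)\triangleq\frac1N\Big(\min\big\{2(N-D-V),\ N-D-\min(V,D)\big\}\Big)^+.
\end{align}
If $N-D>V$, a comparison of the two terms gives
\begin{align}
NR^\star(D)=\begin{cases}
2(N-D-V), & V\ge N/2,\\
\max(N-2D,\ N-D-V), & N-D\ge N/2>V,\\
N-D-V, & N/2>N-D.
\end{cases}\label{eq:regimes}
\end{align}
At $D=E+2B$ these are the three rates of \cite[Theorem 1]{LuJafar}.\footnote{The first case of that theorem is displayed without the term $-T$. The term is present in the rate derived in \cite[Section VII]{LuJafar}, which is the rate meant here.}

\begin{theorem}\label{thm:zero}
There is a function $\beta(K)$, depending only on $K_c$, with $\beta(K)\to0$ as $K\to\infty$, such that
\begin{align}
R^\star(E+2B)\le C_0(K)\le R^\star(E+2B)+\beta(K).
\end{align}
Thus the zero-error asymptotic capacity of Q-E-B-MDS-X-TPIR is $R^\star(E+2B)$. For separately coded storage one may take $\beta(K)=2K_c/K$.
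\end{theorem}

\begin{theorem}\label{thm:van}
If $N-E-2B\ge X+K_c$, then with the same $\beta$,
\begin{align}
R^\star(E+B)\le C_{\rm v}(K)\le R^\star(E+B)+\beta(K).
\end{align}
If $N-E-2B<X+K_c$, then $C_{\rm v}(K)=0$ for every $K$.
\end{theorem}

\begin{corollary}\label{cor:classical}
Every zero-error classical E-B-MDS-X-TPIR scheme has rate at most
\begin{align}
\frac{(N-E-2B-K_c-X-T+1)^+}{N}+\beta(K).
\end{align}
Hence the scheme of \cite{JiaJafar}, which achieves the first term, is asymptotically optimal.
\end{corollary}

The lower bound in Theorem \ref{thm:zero} is due to \cite{LuJafar}. The lower bound in Theorem \ref{thm:van} is proved in Section \ref{sec:protocol}, and all upper bounds are proved in Section \ref{sec:converse}.

\begin{remark}
If $B\ge1$ and $R^\star(E+2B)>0$, then $N-E-2B>V\ge X+K_c$ and $R^\star(E+B)>R^\star(E+2B)$. So, at vanishing error, Theorem \ref{thm:van} strictly improves every positive rate of \cite{LuJafar} that involves Byzantine servers. For $N=10$, $K_c=2$, $X=1$, $T=3$, $E=0$ and $B=1$, the asymptotic capacity is $0.3$ classically at zero error, $0.6$ with entanglement at zero error, and $0.8$ with entanglement at vanishing error. In general, quantum resources increase the zero-error asymptotic capacity if and only if $E+2B<V<N-E-2B$.
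\end{remark}

\begin{remark}
With $E=B=0$, Corollary \ref{cor:classical} is the conjecture of \cite{JiaJafar}, and with $X=0$ as well it is the asymptotic conjecture of \cite{FGHK}. If only the $N-E$ responsive servers are charged, the worst-case download is at least $(N-E)\Delta/N$. The asymptotic capacity then becomes $\big(1-\frac{V+2B}{N-E}\big)^+$, which for $X=0$ is the conjecture of \cite{Tajeddine}.
\end{remark}

\section{Information Revealed by $V$ Answers}\label{sec:leak}
We first work in an abstract setting. Let $S=(S_1,\dots,S_c)$ have independent coordinates. Let $W_1,\dots,W_K$ be independent random variables that are functions of $S$, with $H(W_\theta)\le L$.

\begin{definition}\label{def:sim}
Simulator: Let $(A^\theta)_{\theta\in[K]}$ be a family of observations of $S$. An observation $Y_j$, the same for all $\theta$, is a \emph{$j$-simulator} of the family if there are channels $\Lambda_{\theta,s_{-j}}$ with
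\begin{align}
\rho_{A^\theta|s}=\Lambda_{\theta,s_{-j}}(\rho_{Y_j|s})\qquad\text{for all }\theta,s.
\end{align}
\end{definition}
Thus someone who knows every coordinate except $S_j$ can produce any $A^\theta$ from the single system $Y_j$. Throughout this section, $(A^\theta)$ has simulators $Y_1,\dots,Y_c$.

\subsection{Example: Separately Coded Storage}
Suppose that $S_j=(S_{j,1},\dots,S_{j,K})$, that all $cK$ variables $S_{j,k}$ are independent, and that $W_\theta$ is a function of $(S_{1,\theta},\dots,S_{c,\theta})$. Then
\begin{align}
I(W_\theta;A^\theta)&\le\sum_{j}I(S_{j,\theta};A^\theta\mid S_{1,\theta},\dots,S_{j-1,\theta})\notag\\
&\le\sum_jI(S_{j,\theta};A^\theta\mid S_{-j})\le\sum_jI(S_{j,\theta};Y_j\mid S_{-j}).
\end{align}
The second step holds because $S_{j,\theta}$ is independent of $S_{-j}$, and the third is data processing. Independence also gives $\sum_\theta I(S_{j,\theta};Y_j\mid S_{-j})\le I(S_j;Y_j\mid S_{-j})\le\|Y_j\|$. Therefore
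\begin{align}
\Et I(W_\theta;A^\theta)\le\frac1K\sum_j\|Y_j\|.\label{eq:separate}
\end{align}

\subsection{Arbitrary Storage}
In general $W_\theta$ does not split into parts held by the individual $S_j$, and conditional bounds alone are not enough. For example, for independent uniform bits, $W=S_1\wedge S_2$ and $A=S_1\vee S_2$ are independent given either bit, yet $I(W;A)>0$. A bound of the type \eqref{eq:separate} nevertheless holds.

\begin{lemma}\label{lem:main}
For each $c$ there is a function $\eta_c(K)$, with $\eta_c(K)\to0$ as $K\to\infty$, such that in the setting above
\begin{align}
\Et I(W_\theta;A^\theta)\le\eta_c(K)\Big(L+\sum_{j=1}^c\|Y_j\|\Big).
\end{align}
The function $\eta_c$ does not depend on the alphabets, the dimensions, or the maps $S\mapsto W_\theta$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

The idea is to remove the coordinates of $S$ from the conditioning one at a time. Suppose that $A^\theta$ says little about $W_\theta$ given $S_j$ and some side information $U$. We prepare fresh systems $G^\theta$ that have the same state as $A^\theta$ given the classical variables $(W_\theta,U,S_j)$. A few of them capture almost all that $A^\theta$ says about $W_\theta$. On the other hand, they depend very little on the coordinates other than $S_j$. This lets us use the $j$-simulator to show that $A^\theta$ says little about $G^\theta$, once a bounded number of systems $G^{\theta'}$ are known. No quantum state is cloned, and the systems $G^\theta$ exist only in the proof.

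\subsection{Application to Q-E-B-MDS-X-TPIR}
For a scheme as in Section \ref{sec:problem}, let $I_\theta(\cS)\triangleq I(W_\theta;\cA_{\cS}\mid Z')$, evaluated when the desired index is $\theta$ and all servers follow the protocol.

\begin{lemma}\label{lem:leak}
Let $\beta(K)\triangleq2(K_c+1)\eta_{K_c}(K)$. If $L\le2\Delta$, then every set $\cV$ of at most $V$ servers satisfies
\begin{align}
\Et I_\theta(\cV)\le\beta(K)\Delta.
\end{align}
For separately coded storage the same holds with $\beta(K)=2K_c/K$.
\end{lemma}
\begin{proof}
Enlarging $\cV$ can only increase $I_\theta(\cV)$, so let $|\cV|=\min(V,N)$. Partition $\cV$ into $\cX$, $\cK$ and $\cR$, with $|\cX|=X$, $|\cK|=K_c$ and $|\cR|\le T-1$. Label the servers so that $\cK=[K_c]$. By \eqref{eq:mds}--\eqref{eq:secure},
\begin{align}
KL=H(W_{[K]}\mid S_{\cX})\le H(S_{\cK}\mid S_{\cX})\le\sum_{j\in\cK}H(S_j\mid S_{\cX})\le KL.\label{eq:indep}
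\end{align}
Equality holds throughout. So, given any value $S_{\cX}=x$, the shares in $\cK$ are independent. Given this value, the messages are also independent, uniform, and functions of $S_{\cK}$. Condition on $S_{\cX}=x$, and take $c=K_c$, $S=S_{\cK}$ and $A^\theta=(Z',\cA_{\cV})$.

For $j\in\cK$, let $\cT_j=\cR\cup\{j\}$. Let only the servers in $\cT_j$ apply their encoders, and set
\begin{align}
Y_j=\big(Q_{\cT_j},\ \cA_{\cT_j},\ \cP_{\cV\setminus\cT_j}\big).
\end{align}
Since $|\cT_j|\le T$ and the queries are independent of the storage, the state of $Y_j$ given $S$ does not depend on $\theta$. To produce $A^\theta$ from $Y_j$, draw $Z'$ from its conditional distribution given $Q^{[\theta]}_{\cT_j}$, compute the other queries, and apply the encoders of the servers in $\cV\setminus\cT_j=\cX\cup(\cK\setminus\{j\})$. This needs only $\theta$, $x$ and $S_{-j}$. Hence $Y_j$ is a $j$-simulator.

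Local channels on $\cP_{\cT_j}$ do not change the state of $\cP_{\cV\setminus\cT_j}$. Thus $(Q_{\cT_j},\cP_{\cV\setminus\cT_j})$ is independent of $S$, and \eqref{eq:dim} gives
\begin{align}
\|Y_j\|=I(S;\cA_{\cT_j}\mid Q_{\cT_j},\cP_{\cV\setminus\cT_j})\le2\Delta.\label{eq:Ysize}
\end{align}
Apply Lemma \ref{lem:main} and average over $x$. Since $W_\theta$ is independent of $(S_{\cX},Z')$,
\begin{align}
\Et I_\theta(\cV)\le\Et I(W_\theta;Z',\cA_{\cV}\mid S_{\cX})\le\eta_{K_c}(K)(L+2K_c\Delta)\le\beta(K)\Delta.
\end{align}
For separately coded storage, \eqref{eq:indep} applies to each message. The variables $S_{j,k}$, $j\in\cK$, $k\in[K]$, are therefore independent given $S_{\cX}=x$, and \eqref{eq:separate} can replace Lemma \ref{lem:main}.
\end{proof}

\section{Converse}\label{sec:converse}
\subsection{A Bound for $D$ Erasures}
\begin{proposition}\label{prop:conv}
Let $0\le D<N$ and $0\le\xi\le1/2$. If $I_\theta(\cM)\ge(1-\xi)L$ for every $\theta$ and every set $\cM$ of $N-D$ servers, then $(1-\xi)R\le R^\star(D)+\beta(K)$.
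\end{proposition}
\begin{proof}
We have $(1-\xi)L\le I_\theta(\cM)\le\Delta$, so Lemma \ref{lem:leak} applies.

First, let $\cC$ consist of the $(N-D-V)^+$ servers with the smallest $\delta_n$. Choose $\cV$ disjoint from $\cC$ with $|\cC\cup\cV|=N-D$. Then $|\cV|\le V$, and $I_\theta(\cC\cup\cV)\le I_\theta(\cV)+2\delta_{\cC}$ by \eqref{eq:dim}. Averaging over $\theta$ gives
\begin{align}
(1-\xi)L\le\frac{2(N-D-V)^+}{N}\Delta+\beta(K)\Delta.\label{eq:b1}
\end{align}
This finishes the proof if $N-D\le V$.

Otherwise let $t=\min(V,D)$, and let $\cC$ now consist of the $N-D-t$ servers with the smallest $\delta_n$. There are $D+t\ge2t$ other servers. Choose among them disjoint sets $\cV_1,\cV_2$ of size $t$. For $i=1,2$,
\begin{align}
(1-\xi)L\le I_\theta(\cC\cup\cV_i)\le I_\theta(\cV_i)+\delta_{\cC}-H(\cA_{\cC}\mid\cA_{\cV_i},W_\theta,Z').
\end{align}
By \eqref{eq:wm}, applied for each value of $(W_\theta,Z')$, the two conditional entropies have a nonnegative sum. Adding the two inequalities and averaging over $\theta$ gives
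\begin{align}
(1-\xi)L\le\frac{N-D-t}{N}\Delta+\beta(K)\Delta.\label{eq:b2}
\end{align}
The claim follows from \eqref{eq:b1} and \eqref{eq:b2}.
\end{proof}

\subsection{Zero Error: Theorem \ref{thm:zero} and Corollary \ref{cor:classical}}
\begin{lemma}\label{lem:singleton}
If $P_e=0$, then $I_\theta(\cM)=L$ for every $\theta$ and every set $\cM$ of $N-E-2B$ servers.
\end{lemma}
\begin{proof}
See Appendix \ref{app:singleton}.
\end{proof}
The upper bound of Theorem \ref{thm:zero} is now Proposition \ref{prop:conv} with $D=E+2B$ and $\xi=0$.

For Corollary \ref{cor:classical}, view the classical answers as orthogonal states, and recall that $\delta_n=H(A_n\mid Q_n^{[\theta]})$. Lemma \ref{lem:singleton} applies and gives $L\le H(A_{\cM}\mid Z')\le\Delta$. In the proof of Lemma \ref{lem:leak}, the bound \eqref{eq:Ysize} is needed only on average over $x$. That average is at most $H(A_{\cT_j}\mid Q_{\cT_j})\le\Delta$, so Lemma \ref{lem:leak} still holds. Finally, $I_\theta(\cC\cup\cV)\le I_\theta(\cV)+\delta_{\cC}$ for classical answers, which removes the factor $2$ from \eqref{eq:b1}. This proves the corollary.

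\subsection{Vanishing Error: Upper Bounds in Theorem \ref{thm:van}}
Let $H_2$ be the binary entropy function, and suppose that $P_e\le\epsilon$ with $\epsilon$ small. Given a set $\cM$ of $N-E-B$ servers, let $E$ of the others be unresponsive, and let the remaining $B$ send maximally mixed states. Fano's inequality and $L\ge1$ give $I_\theta(\cM)\ge(1-\epsilon-H_2(\epsilon))L$. Apply Proposition \ref{prop:conv} with $D=E+B$ and let $\epsilon\to0$. This gives $C_{\rm v}(K)\le R^\star(E+B)+\beta(K)$.

Now suppose that $N-E-2B<X+K_c$. Then $[N]$ is the union of disjoint sets $\cE,\cB_1,\cB_2,\cC$ with $|\cE|\le E$, $|\cB_i|\le B$ and $|\cC|=X+K_c-1$. By \eqref{eq:sharesize} and \eqref{eq:secure}, $H(W_{[K]}\mid S_{\cC})\ge KL/K_c$. So some $\theta$ has $H(W_\theta\mid S_{\cC})\ge L/K_c$. Let $(\bar W_{[K]},\bar S_{[N]})$ be a conditionally independent copy of $(W_{[K]},S_{[N]})$ given $S_{\cC}$, and let $p=\Pr(\bar W_\theta\ne W_\theta)$. Then
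\begin{align}
L/K_c\le H(W_\theta\mid S_{\cC})\le H(W_\theta\mid\bar W_\theta)\le(H_2(p)+p)L.
\end{align}
Hence $p\ge p_0$ for some $p_0>0$ that depends only on $K_c$.

Consider two attacks in which $\cE$ is unresponsive. In the first, the true storage is $S_{[N]}$, and the servers in $\cB_1$ sample $\bar S_{[N]}$ and run their encoders on it. In the second, the true storage is $\bar S_{[N]}$, and the servers in $\cB_2$ sample $S_{[N]}$ and run their encoders on it. In both cases $\cB_1$ uses $\bar S$, $\cB_2$ uses $S$, and $\cC$ uses $S_{\cC}=\bar S_{\cC}$. The triple $(W_\theta,\bar W_\theta,\hat W)$ therefore has the same distribution under both attacks, so the two error probabilities sum to at least $p$. Thus every scheme has $P_e\ge p_0/2$, and $C_{\rm v}(K)=0$.

\section{A Vanishing-Error Protocol for Q-E-B-MDS-X-TPIR}\label{sec:protocol}
Assume that $N-E-2B\ge X+K_c$ and $R^\star(E+B)>0$. We use the scheme of Lu and Jafar for $D=E+B$ erasures and no Byzantine servers.

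\begin{proposition}[{\cite[Theorem 1 and Sections V--VII]{LuJafar}}]\label{prop:base}
Let $R^\star(D)>0$. For every $K$ and every prime power $q\ge2N$, there is a zero-error scheme of rate $R^\star(D)$ that tolerates $D$ unresponsive servers and has the following form.
\begin{enumerate}
\item Each message has $K_cNR^\star(D)$ symbols from $\Fq$, and each answer has $K_c$ qudits of dimension $q$.
\item The storage is $S_n=\Gamma_n(W_{[K]},Z)$, where $\Gamma_n$ is $\Fq$-linear and $Z$ is a uniform vector over $\Fq$.
\item The decoder replaces the missing qudits by maximally mixed states and performs a fixed measurement. It then applies to the outcome a function $\Phi_{\cE}$. Only this last step depends on the erased set $\cE$.
\end{enumerate}
\end{proposition}
The fixed measurement is the syndrome measurement of a CSS code or, where the classical scheme is used, the computational basis measurement.

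\subsection{The Protocol}
Fix an integer $\lambda\ge1$ and a prime power $q\ge\max(2N,\lambda^2)$. For $\kappa\in\Fq$ and a sequence $x=(x^{(1)},\dots,x^{(\lambda)})$ of vectors over $\Fq$, let
\begin{align}
\mathsf h_\kappa(x)\triangleq\sum_{i=1}^{\lambda}\kappa^{i-1}x^{(i)}.
\end{align}
Two distinct sequences have the same hash for at most $\lambda-1$ values of $\kappa$. A \emph{quorum} is a set of $N-E-B$ servers.

\begin{protocol}\label{proto}
Q-E-B-MDS-X-TPIR with vanishing error.
\begin{enumerate}
\item \textbf{Shared state:} The servers share $\lambda$ copies of the initial state of the scheme in Proposition \ref{prop:base}. For each quorum $\cH$, its members also share an independent uniform key $\kappa_{\cH}\in\Fq$, stored in the computational basis.
\item \textbf{Storage, queries, answers:} Each message has $\lambda$ blocks. The scheme of Proposition \ref{prop:base} is run independently on each block. For every quorum $\cH\ni n$, server $n$ also sends $\kappa_{\cH}$ and the tag $\mathsf h_{\kappa_{\cH}}(S_n^{(1)},\dots,S_n^{(\lambda)})$ in the computational basis.
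\item \textbf{Candidates:} The user replaces the missing qudits by maximally mixed states and performs the fixed measurement once on each block. For every quorum $\cH$ disjoint from $\cE$, it applies $\Phi_{[N]\setminus\cH}$ to each outcome and obtains a candidate $\hat W^{\cH}$.
\item \textbf{Decoding:} The user reads the keys and tags. A quorum $\cH$ disjoint from $\cE$ is \emph{consistent} if its members report one common key $\kappa$ and their tags equal $(\Gamma_n(w,z))_{n\in\cH}$ for some $(w,z)$. Here $w=(w_1,\dots,w_K)$ is unique by \eqref{eq:mds}. A candidate $\hat W$ passes the test of $\cH$ if $\mathsf h_\kappa(\hat W)=w_\theta$. The user outputs any candidate that passes the tests of all consistent quorums.
\end{enumerate}
\end{protocol}

\subsection{Analysis of the Protocol}
Fix a quorum $\cH^*$ disjoint from $\cE\cup\cB$.

\subsubsection{The desired message is a candidate}
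Fix the messages and the randomness $(Z,Z')$, and consider one block. The adversary cannot change the state $\rho_{\cH^*}$ of the answers from $\cH^*$. Hence the state that the user measures is supported within the support of $\rho_{\cH^*}\otimes\mathbf I$. On the normalized version of $\rho_{\cH^*}\otimes\mathbf I$, the measurement followed by $\Phi_{[N]\setminus\cH^*}$ is correct with probability one, by Proposition \ref{prop:base}. It is therefore correct with probability one on the actual state. So $\hat W^{\cH^*}=W_\theta$.

\subsubsection{The desired message passes every test}
A consistent quorum $\cH$ contains at least $N-E-2B\ge X+K_c$ reliable servers. Its reported key is therefore the true key $\kappa=\kappa_{\cH}$. By linearity, the tag of a reliable member $n$ is $\Gamma_n(\mathsf h_\kappa(W_{[K]}),\mathsf h_\kappa(Z))$. Any $X+K_c$ shares determine the messages, so $w_\theta=\mathsf h_\kappa(W_\theta)$.

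\subsubsection{Wrong candidates are rejected}
The quorum $\cH^*$ is consistent. Its key is held only by reliable servers, and it does not affect the qudits from which the candidates are computed. Thus $\kappa_{\cH^*}$ is independent of the pair formed by $W_\theta$ and the list of candidates. Each wrong candidate passes the test of $\cH^*$ with probability at most $(\lambda-1)/q\le1/\lambda$. There are at most $2^N$ candidates, so $P_e\le2^N/\lambda$.

\subsubsection{Storage, privacy and rate}
The storage and the queries consist of $\lambda$ independent instances of the scheme in Proposition \ref{prop:base}, so they satisfy the same constraints. A tag has at most $KN$ symbols. Each server therefore sends at most $\lambda K_c+2^N(KN+1)$ qudits, and
\begin{align}
R\ge\frac{\lambda K_c}{\lambda K_c+2^N(KN+1)}\,R^\star(E+B).
\end{align}
Letting $\lambda\to\infty$ with $K$ fixed completes the proof of Theorem \ref{thm:van}.

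\section{Conclusion}\label{sec:conclusion}
The asymptotic capacity of Q-E-B-MDS-X-TPIR is $R^\star(E+2B)$ at zero error. At vanishing error it is $R^\star(E+B)$ if $N-E-2B\ge X+K_c$, and zero otherwise. The converses rest on the fact that any $K_c+X+T-1$ answers reveal almost nothing about a typical desired message, whatever the storage code. The exact capacity at finite $K$ is not determined here, and it remains open classically as well. For jointly coded storage our proof gives a very slowly decaying $\beta(K)$. Whether the $O(1/K)$ bound for separately coded storage holds in general is an open question.

\appendix
\subsection{Proof of Lemma \ref{lem:main}}\label{app:main}
The lemma is trivial if $L+\sum_j\|Y_j\|=0$. Otherwise choose the base of the logarithm so that $L+\sum_j\|Y_j\|=1$. In particular, $H(W_\theta)\le1$.

Call a family $(A^\theta)$ \emph{$a$-simulable} if $\|A^\theta\|\le a$ for all $\theta$ and, for each $j$, it has a $j$-simulator of size at most $a$. The given family is $1$-simulable, because independence of the coordinates and data processing give
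\begin{align}
\|A^\theta\|\le\sum_jI(S_j;A^\theta\mid S_{-j})\le\sum_jI(S_j;Y_j\mid S_{-j})\le1.
\end{align}
If $(A^\theta)$ is $a$-simulable and the observation $F$ does not depend on $\theta$, then the family $(A^\theta,F)$ is $(a+\|F\|)$-simulable, with simulators $(Y_j,F)$.

For $0\le j\le c$ and integers $m\ge0$, define
\begin{align}
h_j(m)\triangleq\min_{\cJ\subset[K],\ |\cJ|\le m}\Et H(W_\theta\mid W_{\cJ},S_{>j}).
\end{align}
This lies in $[0,1]$ and is nonincreasing in $m$. The first step compares a fixed observation with a set of messages.

\begin{lemma}\label{lem:sample}
For every observation $F$ that does not depend on $\theta$, and every $m\ge1$,
\begin{align}
\Et H(W_\theta\mid F,S_{>j})\ge h_j(m)-\|F\|/m.
\end{align}
\end{lemma}
\begin{proof}
For any indices $\theta_1,\dots,\theta_m$, the chain rule and \eqref{eq:size} give
\begin{align}
\sum_{i=1}^mI(W_{\theta_i};F\mid W_{\theta_1},\dots,W_{\theta_{i-1}},S_{>j})\le\|F\|.
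\end{align}
Average over independent uniform indices. For some $i$ and some values of $\theta_1,\dots,\theta_{i-1}$, the set $\cJ$ of these values satisfies $\Et I(W_\theta;F\mid W_{\cJ},S_{>j})\le\|F\|/m$. Hence
$\Et H(W_\theta\mid F,S_{>j})\ge\Et H(W_\theta\mid F,W_{\cJ},S_{>j})\ge h_j(m)-\|F\|/m$.
\end{proof}

The main step extends this comparison to simulable families.

\begin{proposition}\label{prop:ind}
For $0\le j\le c$ and $a,\epsilon>0$, there is an integer $\mu_j(a,\epsilon)$, depending only on $j$, $a$ and $\epsilon$, such that every $a$-simulable family satisfies
\begin{align}
\Et H(W_\theta\mid A^\theta,S_{>j})\ge h_j(\mu_j(a,\epsilon))-\epsilon.\label{eq:ind}
\end{align}
\end{proposition}
\begin{proof}
We use induction on $j$. For $j=0$ we have $S_{>0}=S$, so $h_0=0$ and we may take $\mu_0=1$. Let $j\ge1$ and assume the claim for $j-1$. Set
\begin{align}
k=\lceil4/\epsilon\rceil,\qquad\gamma=\frac{\epsilon}{8k},\qquad r(m)=\Big\lceil\frac{4(a+m)}{\epsilon}\Big\rceil,\qquad b(m)=a\,(r(m)+1)^k+m.
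\end{align}
Define $m_0=0$ and $m_{i+1}=\max\{m_i,\ \mu_{j-1}(b(m_i),\gamma)\}$. With $p=\lceil1/\gamma\rceil$, we will prove \eqref{eq:ind} for
\begin{align}
\mu_j(a,\epsilon)=\lceil4b(m_p)/\epsilon\rceil.
\end{align}

\noindent\textbf{Step 1: Choice of side information.} Since $h_{j-1}$ takes values in $[0,1]$, some $i<p$ has $h_{j-1}(m_i)-h_{j-1}(m_{i+1})\le\gamma$. Fix this $i$, and write $m=m_i$ and $r=r(m)$. Let $\cJ$ attain the minimum in $h_{j-1}(m)$, and put
\begin{align}
U=(W_{\cJ},S_{>j}).
\end{align}
Then $\|W_{\cJ}\|\le m$ and $\Et H(W_\theta\mid U,S_j)=h_{j-1}(m)$.

We need two properties of $U$. First, the coordinates of $S$ are independent, so
\begin{align}
I(S_j;S_{<j}\mid U)\le I(S_j,W_{\cJ};S_{<j}\mid S_{>j})=I(W_{\cJ};S_{<j}\mid S_j,S_{>j})\le m.\label{eq:U1}
\end{align}
Second, let $F$ be an observation that does not depend on $\theta$, with $a+\|F\|+m\le b(m)$. The family $(A^\theta,F,W_{\cJ})$ is $b(m)$-simulable. The induction hypothesis gives
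\begin{align}
\Et H(W_\theta\mid A^\theta,F,U,S_j)\ge h_{j-1}(m_{i+1})-\gamma\ge h_{j-1}(m)-2\gamma,
\end{align}
and therefore
\begin{align}
\Et I(W_\theta;A^\theta,F\mid U,S_j)\le2\gamma.\label{eq:U2}
\end{align}

\noindent\textbf{Step 2: Auxiliary systems.} Let $\Omega_\theta=(W_\theta,U,S_j)$, a function of $S$. Let $g_t=a((r+1)^t-1)/r$, so that $g_{t+1}=g_t+a+rg_t$. We construct families $(G_t^\theta)_\theta$ for $0\le t\le k$ such that
\begin{enumerate}
\item[(i)] the state of $G_t^\theta$ depends on $S$ only through $\Omega_\theta$;
\item[(ii)] $\|G_t^\theta\|\le g_t$ for every $\theta$;
\item[(iii)] $\Et I(S;G_t^\theta\mid U,S_j)\le2t\gamma$.
\end{enumerate}
Let $G_0^\theta$ be trivial. Given $(G_t^\theta)$ with $t<k$, we first construct an observation $F_t$ that does not depend on $\theta$, and then $(G_{t+1}^\theta)$.

For indices $\theta_1,\dots,\theta_r$, let $J_l$ be an observation with the same states as $G_t^{\theta_l}$. As in Definition \ref{def:obs}, the $J_l$ are conditionally independent given $S$, even when indices repeat. With $J=(J_1,\dots,J_r)$,
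\begin{align}
\sum_{l=1}^rI(J_l;Y_j,S_{<j}\mid J_{<l},U)&=I(J;S_{<j}\mid U)+I(J;Y_j\mid S_{<j},U)\notag\\
&\le I(S_j;S_{<j}\mid U)+I(J;S\mid U,S_j)+\|Y_j\|\notag\\
&\le m+\sum_{l=1}^rI(S;J_l\mid U,S_j)+a.\label{eq:chain}
\end{align}
The second line uses the chain rule and \eqref{eq:size}. The third uses \eqref{eq:U1} and \eqref{eq:sub}. Average \eqref{eq:chain} over independent uniform indices and use (iii). For some $l$ and some fixed values of $\theta_1,\dots,\theta_{l-1}$, the observation $F_t\triangleq J_{<l}$ satisfies
\begin{align}
\Et I(G_t^\theta;Y_j,S_{<j}\mid F_t,U)\le\frac{m+a}{r}+2t\gamma\le\frac\epsilon4+\frac\epsilon4.
\end{align}
Now $U$ contains $S_{>j}$, and $A^\theta$ is produced from $(Y_j,S_{<j},S_{>j})$ by a channel. By data processing,
\begin{align}
\Et I(G_t^\theta;A^\theta\mid F_t,U)\le\epsilon/2.\label{eq:GA}
\end{align}
Also $\|F_t\|\le rg_t$, so
\begin{align}
a+\|F_t\|+m\le a(r+1)^t+m\le b(m).\label{eq:Fsize}
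\end{align}
Hence \eqref{eq:U2} applies with $F=F_t$.

Define $\hat A_t^\theta$ to be the observation whose state, when $\Omega_\theta=\omega$, is
\begin{align}
\sum_s\Pr(S=s\mid\Omega_\theta=\omega)\ \rho_{A^\theta|s}\otimes\rho_{F_t|s},
\end{align}
and let $G_{t+1}^\theta=(G_t^\theta,\hat A_t^\theta)$. Property (i) is clear. Because $G_t^\theta$ satisfies (i),
\begin{align}
(\Omega_\theta,G_t^\theta,\hat A_t^\theta)\ \text{ and }\ (\Omega_\theta,G_t^\theta,(A^\theta,F_t))\ \text{ have the same joint state.}\label{eq:copy}
\end{align}
It follows that $\|\hat A_t^\theta\|=I(\Omega_\theta;A^\theta,F_t)\le a+rg_t$, which gives (ii) for $t+1$. It also follows that
\begin{align}
I(S;\hat A_t^\theta\mid U,S_j)=I(W_\theta;\hat A_t^\theta\mid U,S_j)=I(W_\theta;A^\theta,F_t\mid U,S_j).
\end{align}
By \eqref{eq:U2}, the average of this quantity over $\theta$ is at most $2\gamma$. Together with \eqref{eq:sub}, this gives (iii) for $t+1$.

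\noindent\textbf{Step 3: Removal of $S_j$.} By \eqref{eq:copy} and the chain rule,
\begin{align}
\sum_{t=0}^{k-1}\Et I(W_\theta;A^\theta,F_t\mid G_t^\theta,U)=\sum_{t=0}^{k-1}\Et I(W_\theta;\hat A_t^\theta\mid G_t^\theta,U)=\Et I(W_\theta;G_k^\theta\mid U)\le1.
\end{align}
Fix $t$ for which the summand is at most $1/k\le\epsilon/4$. Then, using \eqref{eq:GA},
\begin{align}
\Et I(W_\theta;A^\theta\mid F_t,U)&\le\Et I(G_t^\theta;A^\theta\mid F_t,U)+\Et I(W_\theta;A^\theta\mid G_t^\theta,F_t,U)\notag\\
&\le\frac\epsilon2+\Et I(W_\theta;A^\theta,F_t\mid G_t^\theta,U)\le\frac{3\epsilon}4.
\end{align}
The observation $(F_t,W_{\cJ})$ does not depend on $\theta$. By \eqref{eq:Fsize}, its size is at most $b(m)\le b(m_p)$. Lemma \ref{lem:sample} with $\mu=\mu_j(a,\epsilon)$ now gives
\begin{align}
\Et H(W_\theta\mid A^\theta,S_{>j})&\ge\Et H(W_\theta\mid A^\theta,F_t,U)\notag\\
&\ge\Et H(W_\theta\mid F_t,W_{\cJ},S_{>j})-\frac{3\epsilon}4\notag\\
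&\ge h_j(\mu)-\frac{b(m_p)}{\mu}-\frac{3\epsilon}4\ \ge\ h_j(\mu)-\epsilon.
\end{align}
This completes the induction.
\end{proof}

To prove Lemma \ref{lem:main}, take $j=c$ and $a=1$, so that $S_{>c}$ is empty. The messages are independent, so $H(W_\theta\mid W_{\cJ})=H(W_\theta)$ for $\theta\notin\cJ$. Hence $h_c(m)\ge\Et H(W_\theta)-m/K$. By Proposition \ref{prop:ind},
\begin{align}
\Et I(W_\theta;A^\theta)\le\eta_c(K)\triangleq\inf_{\epsilon>0}\Big(\epsilon+\frac{\mu_c(1,\epsilon)}{K}\Big).
\end{align}
Since $\mu_c(1,\epsilon)$ does not depend on $K$, we have $\eta_c(K)\to0$. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:singleton}}\label{app:singleton}
Partition $[N]\setminus\cM$ into sets $\cE,\cB_1,\cB_2$ of sizes $E,B,B$. Fix $\theta$ and a value of $Z'$. Take two realizations of $(W_{[K]},Z)$ whose desired messages differ. Let $\rho$ and $\bar\rho$ be the corresponding answer states when all servers follow the protocol.

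Let $\cE$ be unresponsive. In the first realization let $\cB_1$ send maximally mixed states, and in the second let $\cB_2$ do so. Up to normalization, the user receives $\rho_{\cM\cB_2}\otimes\mathbf I_{\cB_1}$ or $\bar\rho_{\cM\cB_1}\otimes\mathbf I_{\cB_2}$. It uses the same POVM in both cases and never errs, so these operators have orthogonal supports. Thus
\begin{align}
0=\tr\big[(\rho_{\cM\cB_2}\otimes\mathbf I_{\cB_1})(\bar\rho_{\cM\cB_1}\otimes\mathbf I_{\cB_2})\big]=\tr[\rho_{\cM}\,\bar\rho_{\cM}].
\end{align}
So, given $Z'$, the states of $\cA_{\cM}$ for different values of $W_\theta$ have orthogonal supports. Hence $I_\theta(\cM)=L$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{SongHayashi} S. Song and M. Hayashi, ``Capacity of quantum private information retrieval with colluding servers,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.
\bibitem{Allaix} M. Allaix, S. Song, L. Holzbaur, T. Pllaha, M. Hayashi, and C. Hollanti, ``On the capacity of quantum private information retrieval from MDS-coded and colluding servers,'' arXiv:2106.14719.
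\bibitem{LuJafar} Y. Lu and S. A. Jafar, ``Quantum $X$-secure $T$-private information retrieval from MDS coded storage with unresponsive and Byzantine servers,'' arXiv:2311.07829.
\bibitem{JiaJafar} Z. Jia and S. A. Jafar, ``$X$-secure $T$-private information retrieval from MDS coded storage with Byzantine and unresponsive servers,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020; arXiv:1908.10854.
\bibitem{FGHK} R. Freij-Hollanti, O. W. Gnilke, C. Hollanti, and D. A. Karpuk, ``Private information retrieval from coded databases with colluding servers,'' \emph{SIAM J. Appl. Algebra Geom.}, vol. 1, 2017.
\bibitem{Holzbaur} L. Holzbaur, R. Freij-Hollanti, J. Li, and C. Hollanti, ``Towards the capacity of private information retrieval from coded and colluding servers,'' arXiv:1903.12552.
\bibitem{SunZhang} R. Sun and Y. Zhang, ``The capacity of private information retrieval from coded storage systems with colluding, robust and Byzantine servers,'' arXiv:2610.37412.
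\bibitem{Nomeir} M. Nomeir, A. Aytekin, and S. Ulukus, ``Quantum $X$-secure $B$-Byzantine $T$-colluding private information retrieval,'' arXiv:2401.17252.
\bibitem{YaoJafar} Y. Yao and S. A. Jafar, ``Capacity of summation over a symmetric quantum erasure MAC with partially replicated inputs,'' arXiv:2311.08386.
\bibitem{JiaSunJafar} Z. Jia, H. Sun, and S. A. Jafar, ``Cross subspace alignment and the asymptotic capacity of $X$-secure $T$-private information retrieval,'' arXiv:1808.07457.
\bibitem{BanawanByz} K. Banawan and S. Ulukus, ``The capacity of private information retrieval from Byzantine and colluding databases,'' arXiv:1706.01442.
\bibitem{BanawanCoded} K. Banawan and S. Ulukus, ``The capacity of private information retrieval from coded databases,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{SunJafar} H. Sun and S. A. Jafar, ``Private information retrieval from MDS coded data with colluding servers: Settling a conjecture by Freij-Hollanti et al.,'' arXiv:1701.07807.
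\bibitem{Disguise} R. Sun, R. Tao, J. Xu, and Y. Zhang, ``A disguise-and-squeeze PIR scheme for the MDS-TPIR setting and beyond,'' arXiv:2603.10769.
\bibitem{SunTian} H. Sun and C. Tian, ``Breaking the MDS-PIR capacity barrier via joint storage coding,'' arXiv:1908.07091.
\bibitem{Xu} J. Xu, L. Shi, P. Lan, and W. Fang, ``Private information retrieval from joint systematic MDS-coded with non-colluding servers: Bounds and constructions,'' arXiv:2606.22802.
\bibitem{ZhangYeung} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{Tao} T. Tao, ``Szemer\'edi's regularity lemma revisited,'' \emph{Contrib. Discrete Math.}, vol. 1, 2006.
\bibitem{KnillLaflamme} E. Knill and R. Laflamme, ``Theory of quantum error-correcting codes,'' \emph{Phys. Rev. A}, vol. 55, 1997.
\bibitem{Langberg} M. Langberg, ``Private codes or succinct random codes that are (almost) perfect,'' in \emph{Proc. IEEE FOCS}, 2004.
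\bibitem{BGG} T. Bergamaschi, L. Golowich, and S. Gunn, ``Approaching the quantum Singleton bound with approximate error correction,'' in \emph{Proc. ACM STOC}, 2024.
\bibitem{WangSunSkoglund} Q. Wang, H. Sun, and M. Skoglund, ``The $\epsilon$-error capacity of symmetric PIR with Byzantine adversaries,'' arXiv:1809.03988.
\bibitem{Wilde} M. M. Wilde, \emph{Quantum Information Theory}, 2nd ed. Cambridge University Press, 2017.
\bibitem{Tajeddine} R. Tajeddine, O. W. Gnilke, D. Karpuk, R. Freij-Hollanti, and C. Hollanti, ``Private information retrieval from coded storage systems with colluding, Byzantine, and unresponsive servers,'' arXiv:1806.08006.
\end{thebibliography}
\end{document}
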